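\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rb}{\bar{\mathcal{R}}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Mm}{\mathsf{M}}
\newcommand{\MR}{\mathsf{M}_{\mathcal{R}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mo}{\underline{1}}

\title{Measures and grammar of the linear code\\ of the spatiotemporal cat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A state of the spatiotemporal cat, a lattice of coupled cat maps, is encoded by its array of winding numbers. Gutkin, Cvitanovi\'c, Jafari, Saremi and Han showed that in two spacetime dimensions the frequency of a rectangular block of these symbols is the volume of a polytope times a prefactor, for which they had no explicit formula. We prove that the prefactor is an inverse Dirichlet determinant, in every dimension, on every convex domain and for every real stretching parameter $s>2$. We then determine the frequency of a typical large block to boundary order: its logarithm is a volume term plus a deterministic multiple of the size of the boundary. For the single cat map we solve the grammar of the Percival--Vivaldi code. We count the admissible blocks, list all pruning rules, and prove the numerically observed connection of these rules with the primes. Finally, we show that the code of the cat is not sofic in any dimension.
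\end{abstract}

\section{Introduction}

A symbolic description of an extended chaotic system is useful to the extent that one can say which finite patterns of symbols occur, and how often. For strongly coupled systems there are few models in which either question can be answered. One is the lattice of coupled cat maps of Gutkin and Osipov~\cite{GO}, the spatiotemporal cat. Its states are linear functions of their winding numbers, as in the code that Percival and Vivaldi~\cite{PV} introduced for a single cat map.

The statistics of this code were studied by Gutkin, Cvitanovi\'c, Jafari, Saremi and Han~\cite{GCJSH}, whose work is our starting point. Their main theorem writes the measure of a block on a rectangle $\R\subset\Z^2$ as a prefactor $d_\R$ times the volume of a polytope of boundary values. They left open a formula for $d_\R$, and the extensions to higher dimensions and to non-integer stretching. They evaluated the volume for small blocks and for blocks of interior symbols, which are atypical when $\R$ is large. They also noted that the grammar is unknown even for one cat map, where their computed table of pruning rules singles out the prime numbers.

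Later work on the model concerns correlation functions~\cite{HR} and periodic states, whose weights are determinants with periodic boundary conditions~\cite{CL}. The model is also a principal algebraic $\Z^d$-action. In that setting its entropy was found by Lind, Schmidt and Ward~\cite{LSW}, and codings by Green's functions were developed by Einsiedler and Schmidt~\cite{ES}. Li and Schmidt~\cite{LS} proved that the winding number code is a measurable isomorphism for a wide class of such actions. These results give the logarithm of a typical block measure up to an error $o(|\R|)$. To our knowledge, the exact prefactor, the boundary term and the grammar have not been obtained before. They are the subject of this paper.

\section{Model and overview of the main results}

\subsection*{Spatiotemporal cat}

Fix a dimension $d\ge1$ and a real number $s>2$, and put $\kappa=ds$. A \emph{state} is a field $x\in[0,1)^{\Z^d}$ such that
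\begin{equation}\label{model}
 m_z=(Dx)_z:=\kappa x_z-\sum_{|z'-z|=1}x_{z'}
\end{equation}
is an integer at every site $z$. Thus $D=-\Box+d(s-2)$, where $\Box$ is the lattice Laplacian. All lattice distances are $\ell^1$ distances. The array $\Mm=(m_z)$ is the \emph{code} of $x$. It determines $x$, because $D$ is invertible on bounded fields. Integer $\kappa$ gives the cat map for $d=1$ and the spatiotemporal cat for $d\ge2$. Other values of $\kappa$ give sawtooth maps.

Call the last coordinate time. The values of $x$ at times $0$ and $1$ can be chosen freely, and (\ref{model}) then fixes the state. The \emph{natural measure} $\mu$ is obtained by taking these initial values independent and uniform on $[0,1)$. Expectation with respect to $\mu$ is denoted by $\E$.

For a finite nonempty domain $\R\subset\Z^d$, let $\partial\R$ be the set of sites outside $\R$ with a neighbor in $\R$, and let $\Rb=\R\cup\partial\R$. We call $\R$ \emph{convex} if it contains every lattice point of its convex hull. A \emph{box} is a product of intervals of $\ell_1,\dots,\ell_d$ sites. Let $D_\R$ be the $\R\times\R$ submatrix of $D$. Given a block $\MR\in\Z^\R$ and boundary values $y\in\reals^{\partial\R}$, the equations (\ref{model}) at the sites of $\R$ have a unique real solution on $\Rb$,
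\begin{equation}\label{dirichlet}
 x=\bar x+Hy .
\end{equation}
Here $\bar x=D_\R^{-1}\MR$ on $\R$, $\bar x=0$ on $\partial\R$, and $H$ is the Poisson kernel described in Appendix~\ref{app:green}. Following~\cite{GCJSH}, we associate with the block the polytope
\[
 \Pol(\MR)=\{y\in\reals^{\partial\R}:\ 0\le \bar x_z+(Hy)_z<1\ \text{ for all } z\in\Rb\}.
\]
It lies in the unit cube, and its volume is written $|\Pol(\MR)|$. A block is \emph{admissible} if it occurs in the code of some state. We write $\mu(\MR)$ for the probability that the code equals $\MR$ on $\R$.

\subsection*{Statement of the problem}

The first two questions are those of~\cite{GCJSH}.

\medskip
\noindent\textbf{Q1.} \emph{What is the measure of a given block, and of a typical large block?}

\smallskip
\noindent\textbf{Q2.} \emph{How accurately does a block determine the state?}

\smallskip
\noindent\textbf{Q3.} \emph{Which blocks are admissible, and how many are there?}

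\subsection*{Main results}

\noindent\textbf{Answer to Q1.}
\begin{itemize}
\item For every $d\ge1$, every real $s>2$ and every convex $\R$ (Theorem~\ref{thm:measure}),
\begin{equation}\label{main1}
 \mu(\MR)=\frac{|\Pol(\MR)|}{\det D_\R}.
\end{equation}
In particular, the prefactor left undetermined in~\cite{GCJSH} is
\begin{equation}\label{prefactor}
 d_\R=\prod_{j=1}^{\ell_1}\prod_{k=1}^{\ell_2}
 \Bigl(2s-2\cos\frac{\pi j}{\ell_1+1}-2\cos\frac{\pi k}{\ell_2+1}\Bigr)^{-1}.
\end{equation}
\item For $d\ge2$, as all sides of a box tend to infinity at arbitrary rates, the block of a random state satisfies
\begin{equation}\label{main2}
 -\log\mu(\MR)=h|\R|+(\beta+\sigma)|\partial\R|+o(|\partial\R|)
 \qquad\text{in } L^1(\mu).
\end{equation}
The entropy $h$ and the constant $\beta$ are explicit integrals, given in Appendix~\ref{app:det}. The constant $\sigma$ comes from the polytope and is strictly positive (Theorem~\ref{thm:area}).
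\end{itemize}

\noindent\textbf{Answer to Q2.} Define $\nu>0$ by
\begin{equation}\label{nu}
 \cosh\nu=1+d(s-2)/2 .
\end{equation}
At distance $\ell$ from the boundary of a box, the worst-case uncertainty of the state lies between $e^{-\nu\ell}$ and $2d\,e^{-\nu\ell}$ (Proposition~\ref{prop:precision}). For $d=2$ this replaces the exponent $\cosh\nu=s/2$ of~\cite{GCJSH} by the larger, optimal one $\cosh\nu=s-1$.

\medskip
\noindent\textbf{Answer to Q3.} Let $\kappa$ be an integer.
\begin{itemize}
\item For $d=1$ we count the admissible blocks and list every pruning rule (Theorems~\ref{thm:count} and~\ref{thm:rules}). For $n\ge3$, there are exactly two rules of length $n-1$ if and only if $n$ is prime.
\item For $d\ge2$ the number of admissible blocks on a large box is $\det D_\R\cdot e^{\Theta(|\partial\R|)}$ (Corollary~\ref{cor:area}).
\item In no dimension is the code a factor of a shift of finite type (Theorem~\ref{thm:sofic}).
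\end{itemize}

Section~\ref{sec:cat} treats the single cat map. Section~\ref{sec:lattice} contains the exact results on the lattice, and Section~\ref{sec:large} the asymptotics of large blocks. Section~\ref{sec:summary} lists what remains open. The standard facts about $D$ that we use are derived in the appendices.

\section{Cat map}\label{sec:cat}

In this section $d=1$ and $s\ge3$ is an integer. We write $\mo$ for the symbol $-1$, and $\{\cdot\}$ for the fractional part of a real number. The alphabet is $\mo,0,\dots,s-1$.

\subsection{Orbits that meet the discontinuity}

Let $s=\Lambda+\Lambda^{-1}$ with $\Lambda>1$, and define the integers
\[
 u_k=\frac{\Lambda^k-\Lambda^{-k}}{\Lambda-\Lambda^{-1}},\qquad
 v_k=\Lambda^k+\Lambda^{-k},\qquad k\in\Z .
\]
The sequence $u_k$ is odd and strictly increasing, with $u_1=1$.

A \emph{solution} for a block $b=m_1\dots m_{n-1}$ is a real sequence $x_0,\dots,x_n$ with $sx_t-x_{t-1}-x_{t+1}=m_t$ for $0<t<n$. The solutions form a plane with coordinates $(x_0,x_n)$, and (\ref{dirichlet}) reads
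\begin{equation}\label{plane}
 x_t=\bar x_t+\frac{u_{n-t}\,x_0+u_t\,x_n}{u_n}.
\end{equation}
The block is admissible if and only if it has a solution with all $x_t\in(0,1)$. Indeed, such a solution extends to an orbit. Conversely, a solution in $[0,1)$ is moved into $(0,1)$ by adding a small positive multiple of $\Lambda^t$. Hence \emph{conjugation}, $x_t\mapsto1-x_t$ and $m_t\mapsto s-2-m_t$, preserves admissibility.

We need two identities. First, summation by parts gives, for $k\ge1$ and $k\le t\le n-k$,
\begin{equation}\label{decimate}
 v_kx_t-x_{t-k}-x_{t+k}=m^{(k)}_t:=\sum_{|j|<k}u_{k-|j|}\,m_{t+j}.
\end{equation}
So an orbit observed at every $k$th step is an orbit of the cat map with parameter $v_k$. We call the blocks $m^{(k)}_tm^{(k)}_{t+k}m^{(k)}_{t+2k}\dots$ the \emph{$k$-decimations} of $b$. Second, the recurrence taken modulo $1$ shows that, for $t$ of either sign,
\begin{equation}\label{reflect}
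 x_j\in\Z\quad\Longrightarrow\quad x_{j+t}\equiv u_t\,x_{j+1}\pmod 1 .
\end{equation}

For $\theta\in[0,1)$ consider the set of $t\in\Z$ with $u_t\theta\in\Z$. It contains $0$, and by (\ref{reflect}) it is symmetric about each of its elements. It is therefore either trivial or of the form $k\Z$ with $k\ge1$. In the latter case we call $k$ the \emph{rank} of $\theta$. The rank divides $k$ exactly when $\theta$ is one of the $u_k$ multiples of $1/u_k$. So the number of points of rank $k$ is
\begin{equation}\label{ak}
 a_k=\sum_{j\mid k}\operatorname{Mob}(k/j)\,u_j ,
\end{equation}
where $\operatorname{Mob}$ is the M\"obius function. We have $a_k\ge1$, since $\{1/u_k\}$ has rank $k$.

\subsection{Partition of the state space}

The following count adapts the argument that Berstel and Pocchiola~\cite{BP} gave for Sturmian words.

\begin{theorem}\label{thm:count}
For $n\ge2$, the number of admissible blocks of length $n-1$ is
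\[
 \sum_{k=1}^{n}(n+1-k)\,a_k .
\]
\end{theorem}

\begin{proof}
On the torus of initial conditions draw the closed geodesics $x_t\equiv0$, $0\le t\le n$. They pass through the origin and are pairwise transversal. Their complement is a disjoint union of open convex polygons, one for each admissible block. By Euler's formula on the torus, the number of polygons is the number of edges minus the number of vertices.

Each geodesic carries as many edges as vertices. The difference is therefore the sum, over all vertices, of the number of geodesics through the vertex minus one. This sum counts a point once for each pair of consecutive zeros $t<t+k$ of its orbit in $[0,n]$. For given $k$ there are $n+1-k$ choices of $t$. By (\ref{reflect}), each choice is realized by $a_k$ points.
\end{proof}

The polygons are as simple as those of digital straight segments~\cite{DS}. However long a block is, at most four inequalities determine its measure.

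\begin{proposition}
For admissible $b$, the polygon $\Pol(b)$ is a triangle or a quadrilateral.
\end{proposition}

\begin{proof}
By (\ref{plane}), the sides on lines $x_t=0$ have inner normals in the closed first quadrant, and those on lines $x_t=1$ in the third. So the former sides are consecutive and ordered by $t$. Suppose that two of them, with indices $t<t'=t+k$, meet at a vertex.

If $t'+k\le n$, then $x_{t'+k}=v_kx_{t'}-x_t-m^{(k)}_{t'}$ takes values on both sides of an integer inside the polygon, near that vertex. This is impossible, so $t'+k>n$. In the same way $t-k<0$. These inequalities give $t<n/2<t'$, so there cannot be three such sides. By conjugation there are also at most two sides on lines $x_t=1$.
\end{proof}

\subsection{Pruning}

A \emph{pruning rule} is an inadmissible block of length at least $2$ whose proper sub-blocks are all admissible. For $k\ge2$, call a pair of integers $0<i<j<u_k$ a \emph{$k$-gap} if the interval $[i/u_k,j/u_k]$ contains no point of rank less than $k$. Let $c_k$ be the number of $k$-gaps, and put $c_{n/2}=0$ for odd $n$.

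\begin{theorem}\label{thm:rules}
Let $n\ge3$, and consider the following sequences $x_0,\dots,x_n$.
\begin{enumerate}
\item[(I)] For each $\theta\in[0,1)$ whose rank is a divisor $k<n$ of $n$:
\[
 x_0=x_n=1,\qquad x_t=\{u_t\theta\}\quad(0<t<n).
\]
\item[(II)] If $n=2k$, for each $k$-gap $(i,j)$:
\[
 x_0=1,\qquad x_n=1+j-i,\qquad x_t=\{u_{t-k}\,j/u_k\}\quad(0<t<n).
\]
\end{enumerate}
The blocks $m_t=sx_t-x_{t-1}-x_{t+1}$ of these sequences, together with their conjugates, are pairwise distinct. They are exactly the pruning rules of length $n-1$.
\end{theorem}

\begin{proof}
For a block $b$ of length $n-1$, let $\Q$ be the open convex set of solutions with $0<x_t<1$ for $0<t<n$. No condition is imposed on $x_0$ and $x_n$. Then $b$ is a pruning rule if and only if $\Q$ meets both strips $0<x_0<1$ and $0<x_n<1$, but misses the square in which they intersect. By (\ref{plane}), each $x_t$ with $0<t<n$ increases strictly with both $x_0$ and $x_n$.

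\emph{Every rule is listed.} Let $b$ be a rule. The part of $\Q$ in the strip $0<x_0<1$ is open and convex, so it lies either in $x_n>1$ or in $x_n<0$. After conjugation we may assume the former. The part of $\Q$ in the other strip then lies in $x_0>1$. Otherwise a point of the square would lie coordinatewise between two points of $\Q$, and monotonicity would put it in $\Q$.

By convexity $\Q$ meets the lines $x_0=1$ and $x_n=1$ in nonempty open intervals. Let $A=(1,\alpha)$ be the lower end of the first, and $B=(\alpha',1)$ the left end of the second. As $\Q$ is open, $\alpha,\alpha'\ge1$.

At $A$ we have $0\le x_t<1$ for $0<t<n$, and at least one of these values is $0$. Since $x_0(A)$ is an integer, (\ref{reflect}) shows that the zeros occur exactly at the multiples of the rank $k<n$ of $x_1(A)$. The last zero $t_A<n$ satisfies $2t_A\ge t_A+k\ge n$. Hence $t_A\ge n/2$, with equality only if $n/2$ is the only zero. By time reversal, the first zero $t_B$ at $B$ satisfies $t_B\le n/2$, with the same condition for equality.

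If $\alpha=1$, then $x_n(A)$ is an integer. So $k$ divides $n$, and $A$ is a sequence of type (I).

Let $\alpha>1$. The difference $x_t(B)-x_t(A)$ is nonnegative at $t_A$ and nonpositive at $t_B$. By (\ref{plane}),
\[
 1\le\frac{u_{t_A}}{u_{n-t_A}}\le\frac{\alpha'-1}{\alpha-1}\le\frac{u_{t_B}}{u_{n-t_B}}\le1 .
\]
Thus $t_A=t_B=k=n/2\ge2$. On the whole segment $AB$ we then have $x_k=0$, and $0<x_t<1$ for the other indices $0<t<n$. Parametrize the segment by $\theta=x_{k+1}\in(0,1)$. Then $x_t-u_{t-k}\theta$ is a constant integer for each $t$, so no $\theta$ on the segment has rank less than $k$. Since $x_0(A)$ and $x_n(B)$ are integers, $\theta(A)=j/u_k$ and $\theta(B)=i/u_k$ with integers $i,j$. Comparing $x_n$ at the two ends gives $\alpha-1=j-i$. So $(i,j)$ is a $k$-gap, and $A$ is a sequence of type (II).

\emph{Every listed block is a rule.} Let $A$ be a listed sequence. It satisfies the recurrence modulo $1$, so its block has integer symbols. We have $x_k(A)=0$, $x_0(A)=1$ and $x_n(A)\ge1$. Therefore $x_k<0$ on the open square, and the block is inadmissible.

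In case (I) put $B=A$. In case (II) put $x_t(B)=x_t(A)-u_{t-k}(j-i)/u_k$. By the gap condition, no $x_t$ with $0<|t-k|<k$ reaches an integer on the segment $AB$. In both cases $x_n(B)=1$, and $0\le x_t<1$ for $0<t<n$ at both $A$ and $B$. For small $\varepsilon>0$, the points $A+(-\varepsilon^2,\varepsilon)$ and $B+(\varepsilon,-\varepsilon^2)$ therefore lie in $\Q$, one in each strip. So the block is a rule.

\emph{There are no repetitions.} The point $A$ is the lower end of $\Q\cap\{x_0=1\}$. So the block determines the listed sequence, and with it $\theta$ or $(i,j)$. Finally, over the strip $0<x_0<1$ the set $\Q$ lies in $x_n>1$ for a listed block, and in $x_n<0$ for the conjugate of one.
\end{proof}

\begin{corollary}\label{cor:primes}
For $n\ge3$, the number of pruning rules of length $n-1$ is
\[
 2(u_n-a_n)+2c_{n/2}.
\]
It equals $2$ if and only if $n$ is prime. The two rules are then $\mo\,0\cdots0\,\mo$ and its conjugate.
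\end{corollary}

\begin{proof}
There are $\sum_{k\mid n,\,k<n}a_k=u_n-a_n$ sequences of type (I). The divisor $k=1$ gives only $\theta=0$, with block $\mo\,0\cdots0\,\mo$. Every other proper divisor contributes $a_k\ge1$. Type (II) is absent for odd $n$.
\end{proof}

The whole grammar thus consists of one family of prohibitions, imposed on every time scale.

\begin{corollary}
A block of integers is admissible if and only if, for every $k\ge1$, each of its $k$-decimations has all its symbols in $[-1,v_k-1]$ and contains neither
\[
 \mo\,0\cdots0\,\mo\qquad\text{nor}\qquad (v_k-1)(v_k-2)\cdots(v_k-2)(v_k-1),
\]
where the middle run may have any length, including zero.
\end{corollary}

\begin{proof}
By (\ref{decimate}), a $k$-decimation of an admissible block is admissible for the parameter $v_k$. Theorem~\ref{thm:rules} for that parameter, with $\theta=0$, shows that the conditions are necessary.

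An inadmissible block either has a symbol outside the alphabet or contains a rule. Up to conjugation, the sequence of that rule has $(x_0,x_k,\dots,x_n)=(1,0,\dots,0,\alpha)$ with $\alpha\ge1$. If $n=2k$, its decimation is the single symbol $-1-\alpha\le-2$. If $n\ge3k$, then $\alpha=1$ and the decimation is $\mo\,0\cdots0\,\mo$.
\end{proof}

\subsubsection*{Example: the Arnol'd cat map}

For $s=3$ and $k=1,\dots,6$,
\[
 u_k=1,3,8,21,55,144,\qquad a_k=1,2,7,18,54,134 .
\]
There are $4,14,42,124,340$ admissible blocks of lengths $1$ to $5$. The rules of length $3$ are $\mo0\mo$, $0\mo1$ and $1\mo0$ of type (I), $0\mo0$ of type (II), and their conjugates.

To find $c_3$, note that $1/3$ and $2/3$ split the fractions $1/8,\dots,7/8$ into groups of $2$, $3$ and $2$. So $c_3=1+3+1=5$. In the same way $c_2=1$, $c_4=14$, $c_5=42$ and $c_6=102$. For $n=3,\dots,13$, Corollary~\ref{cor:primes} gives
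\[
 2,\ 8,\ 2,\ 30,\ 2,\ 70,\ 16,\ 198,\ 2,\ 528,\ 2 .
\]
These are the numbers $\tilde N_{n-1}$ reported in Table~2 of~\cite{GCJSH}.

\section{Spatiotemporal cat}\label{sec:lattice}

We return to arbitrary $d\ge1$ and real $s>2$.

\subsection{Finite symbol blocks}

We first identify the measure on a double light cone, where the time evolution has unit Jacobian. We then remove sites one at a time until the desired domain is left.

\begin{theorem}\label{thm:measure}
Let $\R$ be finite and convex, and let $\MR\in\Z^\R$. For every Borel set $U\subset\reals^{\partial\R}$,
\[
 \mu\bigl(\Mm=\MR\text{ on }\R,\ x_{\partial\R}\in U\bigr)=\frac{|U\cap\Pol(\MR)|}{\det D_\R}.
\]
In particular, (\ref{main1}) holds, and given the block, $x_{\partial\R}$ is uniform on $\Pol(\MR)$.
\end{theorem}

\begin{proof}
For each integer block, put the measure $dx_{\partial\R}/\det D_\R$ on the affine space of its solutions in $\reals^{\Rb}$. Let $\lambda_\R$ be the sum of these measures, restricted to $[0,1)^{\Rb}$. We must show that $\lambda_\R$ is the distribution of $x_{\Rb}$.

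Let $B\subset\Rb$ be a set of $|\R|$ sites for which the $\R\times B$ submatrix $D_{\R,B}$ is invertible. Then $((Dx)_\R,x_{\Rb\setminus B})$ are linear coordinates on $\reals^{\Rb}$, with Jacobian $|\det D_{\R,B}|$. Comparison with the choice $B=\R$ shows that on each solution space
\begin{equation}\label{change}
 \frac{dx_{\partial\R}}{\det D_\R}=\frac{dx_{\Rb\setminus B}}{|\det D_{\R,B}|}.
\end{equation}

\emph{Double cones.} The set
\[
 C_k=\{(\xi,t)\in\Z^{d-1}\times\Z:\ |\xi|+|t-\tfrac12|\le k+\tfrac12\}
\]
is convex, and $\bar C_k=C_{k+1}$. Let $B$ consist of the sites of $C_{k+1}$ with $t\ne0,1$. Match $(\xi,t)\in C_k$ with $(\xi,t+1)$ if $t\ge1$, and with $(\xi,t-1)$ if $t\le0$. This is a bijection onto $B$. If the sites are ordered by $|t-\frac12|$, it makes $D_{C_k,B}$ triangular with diagonal entries $-1$.

For any values in $[0,1)$ at times $0$ and $1$, exactly one integer block puts all of $x_B$ in $[0,1)$, namely the one produced by the time evolution. By (\ref{change}), $\lambda_{C_k}$ is the distribution of $x$ on $\bar C_k$.

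\emph{Removing a site.} Let $\R'\supsetneq\R$ be finite and convex. Its convex hull has a vertex $z\notin\R$, because $\R$ is convex. The set $\R''=\R'\setminus\{z\}$ is again convex. Choose a linear functional whose maximum on $\R'$ is attained only at $z$, and a lattice unit vector $e$ on which this functional is largest. The functional is strictly larger at $w=z+e$ than anywhere on $\bar\R''$, so $w\notin\bar\R''$.

Apply (\ref{change}) to $\R'$ with $B=\R''\cup\{w\}$. The column of $w$ has a single nonzero entry, $-1$ in row $z$. Hence $|\det D_{\R',B}|=\det D_{\R''}$. The free coordinates are $x_{\partial\R''}$ and $x_V$, where $V=\bar\R'\setminus(\bar\R''\cup\{w\})$. Once they and the block on $\R''$ are fixed, exactly one integer $m_z$ gives $x_w\in[0,1)$. Summing over $m_z$ and integrating over $x_V\in[0,1)^V$, we find that the marginal of $\lambda_{\R'}$ on $\bar\R''$ is $\lambda_{\R''}$.

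Starting from a cone $C_k\supset\R$ and repeating this step proves the theorem.
\end{proof}

Formula (\ref{prefactor}) follows by multiplying the eigenvalues of $D_\R$, see Appendix~\ref{app:det}. For example, $1/d_\R=2s$ for a single site, and $1/d_\R=16s^2(s^2-1)$ for the $[2\times2]$ square.

\begin{corollary}\label{cor:measure}
The measure $\mu$ is invariant under lattice translations, reflections and permutations of the $d$ axes. Moreover, for convex $\R$:
\begin{enumerate}
\item[(a)] every block of interior symbols, $0\le m_z\le\kappa-2d$, has measure $1/\det D_\R$;
\item[(b)] a block is admissible if and only if it has a solution in $(0,1)^{\Rb}$, and this holds if and only if its measure is positive.
\end{enumerate}
\end{corollary}

\begin{proof}
The measures $\lambda_\R$ determine $\mu$, and their definition commutes with all the listed symmetries.

The constant field $1$ has $D1=\kappa-2d$, and $D_\R^{-1}$ has nonnegative entries. So in (a) we have $0\le\bar x\le1-H1$, and the polytope is the whole cube.

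For (b), the field $e^{\nu z_1}$ is annihilated by $D$. Adding a small positive multiple of it moves a solution in $[0,1)^{\Rb}$ into the open cube. A solution in the open cube gives $\Pol(\MR)$ an interior point, so the measure is positive. A block of positive measure is admissible.
\end{proof}

Formula (\ref{main1}) has a second reading. Give the sites of $\Rb$ independent uniform values, ignoring the dynamics. The density of $(Dx)_\R$ is then a box spline~\cite{BHR}, and the block measures are its values at the integer points.

\subsection{From blocks to states}

\begin{proposition}\label{prop:precision}
Let $\R$ be a box, and let $z\in\R$ be at distance $\ell$ from $\partial\R$. Every state with block $\MR$ satisfies
\[
 0\le x_z-\bar x_z\le2d\,e^{-\nu\ell}.
\]
For a block of interior symbols, the set of possible values of $x_z$ has diameter at least $e^{-\nu\ell}$.
\end{proposition}

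\begin{proof}
By (\ref{dirichlet}), $0\le x_z-\bar x_z\le(H1)_z$. For interior symbols almost every $y$ in the cube occurs, so the diameter equals $(H1)_z$.

The boundary $\partial\R$ consists of $2d$ faces. Let $t_j(z)$ be the distance from $z$ to the hyperplane of the $j$th face. By (\ref{nu}), $\psi_j=e^{-\nu t_j}$ satisfies $D\psi_j=0$ on $\R$. On $\partial\R$ we have $\psi_j\le1\le\sum_j\psi_j$. Applying the nonnegative kernel $H$ gives $\max_j\psi_j\le H1\le\sum_j\psi_j$ on $\R$.
\end{proof}

\subsection{Admissible blocks}

Let $N(\R)$ be the number of admissible blocks on $\R$.

\begin{proposition}\label{prop:number}
If $\kappa$ is an integer and $\R$ is a box, then
\[
 N(\R)\le(1-e^{-\nu})^{-|\partial\R|}\det D_\R .
\]
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:measure}(b), the admissible blocks are integer points in the interior of the zonotope $D_{\R,\Rb}[0,1]^{\Rb}$. They remain inside it after a small generic translation of the zonotope. A zonotope is tiled by translates of the parallelepipeds spanned by the bases among its generators, one for each basis~\cite{Sh}. A generic translate of an integer parallelepiped contains as many integer points as its volume. Hence $N(\R)\le\sum_B|\det D_{\R,B}|$.

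The matrix $D_\R^{-1}D_{\R,\Rb}$ consists of the identity and the block $-H_{\R,\partial\R}$. So this sum is $\det D_\R$ times the sum of the absolute values of all square minors of $H_{\R,\partial\R}$, the empty minor included. Bounding each minor by its permanent gives
\[
 N(\R)\le\det D_\R\prod_{i\in\partial\R}\Bigl(1+\sum_{z\in\R}H_{zi}\Bigr).
\]
By (\ref{column}), each factor is at most $(1-e^{-\nu})^{-1}$.
\end{proof}

Let $Y$ be the closure of the set of all codes. A subshift is \emph{sofic} if it is a factor of a shift of finite type, that is, if finitely many local rules describe it once hidden symbols are allowed. We exclude this by the counting argument usually applied to the mirror shift~\cite{KM,DR}. Here the mirrors are hyperplanes on which the field vanishes.

\begin{theorem}\label{thm:sofic}
For every $d\ge1$ and every integer $\kappa>2d$, the subshift $Y$ is not sofic.
\end{theorem}

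\begin{proof}
Suppose that it is. After recoding, $Y$ is a letter-by-letter image of a shift $\tilde Y$ defined by nearest-neighbor rules. By compactness, every element of $Y$ equals $Dx$ for some $x\in[0,1]^{\Z^d}$. So $D^{-1}\Mm\ge0$ for all $\Mm\in Y$.

Let $\R=\{1,\dots,L\}^d$. There are $\det D_\R$ vectors $w\in[0,1)^\R$ with $D_\R w\in\Z^\R$. Extend such a $w$ to a field that is odd under reflection in every hyperplane $z_j\in(L+1)\Z$. Its image under $D$ is also odd, and hence integer everywhere. Reducing the field modulo $1$ gives a state $x^w$, equal to $w$ on $\R$ and to $0$ on $\partial\R$. Its code $\Mm^w$ equals $D_\R w$ on $\R$. Choose a preimage of each $\Mm^w$ in $\tilde Y$.

By Appendix~\ref{app:det}, $\log\det D_\R\sim hL^d$ with $h>0$, whereas $|\partial\R|=2dL^{d-1}$. For large $L$ there are therefore $w\ne w'$ whose preimages agree on $\partial\R$. We may exchange these preimages inside $\R$. This shows that $\Mm^w+\Delta$ and $\Mm^{w'}-\Delta$ belong to $Y$, where $\Delta=D_\R(w'-w)$ on $\R$ and $\Delta=0$ elsewhere.

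Put $\phi=D^{-1}\Delta$. Then $x^w+\phi\ge0$ and $x^{w'}-\phi\ge0$, which forces $\phi=0$ on $\partial\R$. Consequently $\phi=w'-w$ on $\R$. Outside $\Rb$ we have $D\phi=0$, so the supremum of $|\phi|$ outside $\R$ is at most $2/s$ times itself. Thus $\phi=0$ outside $\R$.

Take a site $z$ in the support of $\phi$ with the smallest first coordinate. Then $\Delta_{z-e_1}=-\phi_z$. This is a contradiction, since $\Delta$ is integer and $0<|\phi_z|<1$.
\end{proof}

\section{Measures of large blocks}\label{sec:large}

In this section $d\ge2$, $s>2$ is real, and $\R$ is a box. Limits are taken as its shortest side tends to infinity. The block $\MR$ is that of a random state $x$. We write
\[
 n=|\partial\R|,\qquad I=-\log|\Pol(\MR)|\ge0 .
\]

\begin{theorem}\label{thm:area}
There is a constant $\sigma=\sigma(d,s)$, with $0<\sigma<\infty$, such that
\[
 \E\,|I/n-\sigma|\to0 .
\]
\end{theorem}

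The polytope is cut out by inequalities at all sites of $\R$, and each of these involves the whole boundary. We shall show that its volume is nevertheless close, on the scale $e^{o(n)}$, to a product over patches of the boundary. The approximation can fail near a site where $x_z$ is very close to $0$ or $1$, so we first control such sites.

\subsection{Distance to the discontinuity}

Each $x_z$ is uniform, by Corollary~\ref{cor:measure}. Put
\[
 \gamma=\sqrt{2/s},\qquad S=\sum_{z\in\Z^d}\gamma^{|z|},\qquad
 \rho_z=\min(x_z,1-x_z),\qquad \omega_i=\inf_{z\in\Z^d}\rho_z\gamma^{-|z-i|}.
\]
Then $\omega_i\le1/2$. The definition and a union bound give
\begin{equation}\label{omega}
 \omega_i\gamma^{|z-i|}\le\rho_z,\qquad \mu(\omega_i<t)\le2St .
\end{equation}
In particular, $\log\omega_i$ has a second moment bounded uniformly in $i$.

For a field $\phi$ on $\Rb$ define
\[
 p(\phi)=\max_{z\in\Rb}\,\max\Bigl(\frac{\phi_z}{1-x_z},\,-\frac{\phi_z}{x_z}\Bigr).
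\]
This function is subadditive and positively homogeneous. On a sum of fields with disjoint supports it equals the largest of its values on the summands. Also
\begin{equation}\label{gauge}
 \max_z|\phi_z|\le p(\phi),\qquad |p(\phi)-p(\phi')|\le\max_z|\phi_z-\phi'_z|/\rho_z .
\end{equation}
The condition $p(\phi)\le1$ says that $0\le x+\phi\le1$. Hence
\[
 P=\{\delta\in\reals^{\partial\R}:\ p(H\delta)\le1\}
\]
is a translate of $\Pol(\MR)$ up to a null set, and $I=-\log|P|$. Vectors indexed by a subset of $\partial\R$ will be extended by zero.

\subsection{Patches of the boundary}

Fix an integer $r\ge2$ so large that
\begin{equation}\label{rlarge}
 r^{2d}\sum_{z\in\Z^d}\gamma^{\max(|z|,r)}\le1/r .
\end{equation}
On each face of $\partial\R$ place $(d-1)$-dimensional cubes of side $r^2$ periodically, with period $r^2+2r$. Keep those at distance at least $2r$ from the hyperplanes of all other faces, and call them \emph{patches}. The fraction of $\partial\R$ that they cover tends to $(1+2/r)^{-(d-1)}$.

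For a patch $J$, consider the closed half-space that contains $\R$ and is bounded by the hyperplane of $J$. Let $J^+$ be the set of its sites at distance less than $r$ from $J$. The sets $J^+$ lie in $\Rb$ and are disjoint. Let $H^+$ be the Poisson kernel of this half-space. For $i\in J$ put $K_{zi}=H^+_{zi}$ if $z\in J^+$, and $K_{zi}=0$ otherwise. For $z\in\Rb$, Appendix~\ref{app:green} gives
\begin{equation}\label{kernels}
 0\le H_{zi},K_{zi}\le\gamma^{2|z-i|},\qquad |H_{zi}-K_{zi}|\le\gamma^{2\max(|z-i|,r)} .
\end{equation}
To see the last bound, note that $|z-i|\ge r$ if $z\notin J^+$. If $z\in J^+$, the difference comes from walks that meet another face before reaching $i$, and these have at least $2r$ steps.

Define the local polytope and its contribution by
\[
 P_J=\{\delta\in\reals^J:\ p(K\delta)\le1\},\qquad I_J=-\log|P_J| .
\]
They depend only on the values of $x$ on $J^+$. Call $J$ \emph{good} if $\omega_i\ge r^{-2d}$ for all $i\in J$. By (\ref{omega}), a patch fails to be good with probability at most $2S/r^2$. Let $G$ be the union of the good patches.

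\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] If $|\delta_i|\le t\omega_i/S$ for all $i$, then $p(H\delta)\le t$. If in addition $\delta$ is supported on a patch, then $p(K\delta)\le t$. Consequently
\[
 0\le I_J\le\sum_{i\in J}\log(S/\omega_i).
\]
\item[(b)] If $\delta$ is supported on $G$ and all $|\delta_i|\le1$, then
\[
 \bigl|p(H\delta)-\max_Jp(K\delta_J)\bigr|\le1/r .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (\ref{omega}) and the bound $H_{zi}\le\gamma^{2|z-i|}$,
\[
 |(H\delta)_z|\le\frac tS\sum_i\omega_i\gamma^{2|z-i|}\le t\rho_z .
\]
The same holds for $K$, and (\ref{gauge}) gives the first two claims. Taking $t=1$ gives the upper bound on $I_J$. The lower bound holds because $P_J\subset[0,1]^J-x_J$.

(b) For $i\in G$ we have $\gamma^{|z-i|}\le r^{2d}\rho_z$. By (\ref{kernels}) and (\ref{rlarge}),
\[
 |(H\delta-K\delta)_z|\le\sum_{i\in G}\gamma^{|z-i|}\,\gamma^{\max(|z-i|,r)}\le\rho_z/r .
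\]
The fields $K\delta_J$ have disjoint supports, so $p(K\delta)=\max_Jp(K\delta_J)$. Now use (\ref{gauge}).
\end{proof}

\subsection{Factorization of the volume}

\begin{lemma}\label{lem:factor}
There is a constant $C$, depending only on $d$ and $s$, such that
\[
 \limsup_{\R}\ \frac1n\,\E\Bigl|I-\sum_JI_J\Bigr|\le\frac{C\log r}{r},
\]
where the sum is over all patches.
\end{lemma}

\begin{proof}
Let $\Pi\subset\reals^G$ be the product of the $P_J$ over the good patches.

\emph{Lower bound on the volume.} Suppose that $\delta_G\in\Pi$, and that $|\delta_i|\le\omega_i/(Sr)$ for $i\in\partial\R\setminus G$. Lemma~\ref{lem:local} and subadditivity give $p(H\delta)\le1+2/r$. So all such $\delta$ lie in $(1+2/r)P$, and
\begin{equation}\label{upperI}
 I\le\sum_{J\text{ good}}I_J+\frac{2n}{r}+T,\qquad
 T:=\sum_{i\in\partial\R\setminus G}\log\frac{Sr}{\omega_i}.
\end{equation}

\emph{Upper bound on the volume.} For $A\subset\partial\R$ let $P^A=P\cap\reals^A$. Its volume is taken in $\reals^A$, with value $1$ if $A$ is empty. It is a translate of the slice of $\Pol(\MR)$ through the true boundary values $x_{\partial\R}$. Given the block, these values are uniform on $\Pol(\MR)$ by Theorem~\ref{thm:measure}. For nonrandom $A$, Fubini's theorem therefore shows that the conditional expectation of $|P|/|P^A|$ is the volume of the projection of $\Pol(\MR)$ to the coordinates outside $A$. This volume is at most $1$.

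There are at most $n/r^2$ patches, so the random set $G$ takes at most $2^{n/r^2}$ values. Summing over these values and using Jensen's inequality, we get
\[
 \E W\le1+n/r^2,\qquad W:=\log\bigl(1+|P|/|P^G|\bigr).
\]
By Lemma~\ref{lem:local}(b), $P^G\subset(1+1/r)\Pi$. Hence
\begin{equation}\label{lowerI}
 I\ge\sum_{J\text{ good}}I_J-\frac nr-W .
\end{equation}

\emph{The remainder.} By Lemma~\ref{lem:local}(a), the sum of $I_J$ over the patches that are not good lies between $0$ and $T$. With (\ref{upperI}) and (\ref{lowerI}) this gives
\[
 \Bigl|I-\sum_JI_J\Bigr|\le\frac{2n}r+W+T .
\]
By the Cauchy--Schwarz inequality and (\ref{omega}),
\[
 \E T\le C'\log r\sum_{i\in\partial\R}\mu(i\notin G)^{1/2},
\]
with $C'$ depending only on $d$ and $s$. A site in a patch contributes at most $\sqrt{2S}/r$ to the last sum. The number of other sites is at most $2(d-1)n/r+o(n)$. The lemma follows.
\end{proof}

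\subsection{The boundary term}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Fix a face. By the symmetry in Corollary~\ref{cor:measure}, we may treat its inward normal as time. The values of $x$ on its hyperplane and on the next one are then independent and uniform. Equation (\ref{model}) spreads information sideways by one site per step. So $x$ on $J^+$ is determined by those initial values whose projections to the face lie at distance less than $r$ from $J$. These sets of initial values are disjoint for different patches of the face.

Thus the $I_J$ on one face are independent. By symmetry all the $I_J$ have the same distribution, which does not depend on $\R$. By Lemma~\ref{lem:local}(a) it has finite variance. The law of large numbers, applied to each of the $2d$ faces, gives
\[
 \frac1n\sum_JI_J\ \longrightarrow\ \sigma_r:=\frac{\E I_J}{(r^2+2r)^{d-1}}\qquad\text{in }L^1 .
\]
By Lemma~\ref{lem:factor}, $\limsup_\R\E|I/n-\sigma_r|\le C\log r/r$ for every large $r$. The triangle inequality shows that $(\sigma_r)$ is a Cauchy sequence. Its limit $\sigma$ is finite, $I/n\to\sigma$ in $L^1$, and
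\begin{equation}\label{sigma}
 |\sigma-\sigma_r|\le C\log r/r .
\end{equation}

It remains to prove that $\sigma>0$. By Theorem~\ref{thm:measure}, $-\E I$ is the conditional differential entropy of $x_{\partial\R}$ given $\MR$. Differential entropy is subadditive and decreases under conditioning, and it vanishes for each uniform variable $x_i$. Therefore $\E I$ is at least the sum, over $i\in\partial\R$, of the mutual information between $x_i$ and $m_z$, where $z$ is the neighbor of $i$ in $\R$. By symmetry this mutual information is one constant, independent of $i$ and $\R$.

Since $d\ge2$, the site $i$ and any other site occurring in $(Dx)_z$ lie in a union of two adjacent coordinate hyperplanes. Their values are thus independent. It follows that $\operatorname{Cov}(x_i,m_z)=-1/12\ne0$, so the constant is positive.
\end{proof}

\begin{corollary}\label{cor:area}
The expansion (\ref{main2}) holds. In particular, the block entropy is
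\[
 -\sum_{\MR}\mu(\MR)\log\mu(\MR)=h|\R|+(\beta+\sigma)|\partial\R|+o(|\partial\R|).
\]
If $\kappa$ is an integer, then
\[
 \sigma-o(1)\le\frac1{|\partial\R|}\log\frac{N(\R)}{\det D_\R}\le-\log(1-e^{-\nu}).
\]
\end{corollary}

\begin{proof}
By (\ref{main1}), $-\log\mu(\MR)=\log\det D_\R+I$. Theorem~\ref{thm:area} and (\ref{detasym}) give (\ref{main2}), and its expectation is the block entropy. This entropy is at most $\log N(\R)$, which gives the lower bound on $N(\R)$. The upper bound is Proposition~\ref{prop:number}.
\end{proof}

\section{Summary and discussion}\label{sec:summary}

We have determined the prefactor in the formula of~\cite{GCJSH} exactly, and the geometric factor of a typical block to leading exponential order. Blocks of interior symbols have the largest measure, $1/\det D_\R$. A typical block is rarer by the factor $e^{-(\sigma+o(1))|\partial\R|}$. Both statements also hold for sawtooth lattices, which have no group structure.

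For the single cat map, all pruning comes from orbits that meet the discontinuity. Such an orbit is antisymmetric about each meeting, so its meetings form an arithmetic progression. This is why the number of rules of length $n-1$ depends on the divisors of $n$. The same antisymmetry prevents the code from being sofic in any dimension.

\subsection{Discussion and future directions}

The constant $\sigma$ is a limit of finite-dimensional integrals, with the error bound (\ref{sigma}), but we have no closed form for it. We have not proved that the boundary term of $\log N(\R)$ converges, nor identified the fluctuations of $I$ about its mean. For $d\ge2$, Corollary~\ref{cor:measure}(b) decides the admissibility of any given convex block by linear inequalities. A list of the minimal forbidden patterns, comparable to Theorem~\ref{thm:rules}, remains open.

\appendix

\section{Lattice Green's functions}\label{app:green}

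Put $q=2/s=2d/\kappa<1$. Then $D/\kappa$ is the identity minus $q$ times the transition operator of the simple random walk $(X_k)$. The Neumann series shows that $D$ is invertible on bounded fields, and that $D_\R^{-1}$ has nonnegative entries.

Let $\tau\ge0$ be the first time at which the walk is outside $\R$. The Poisson kernel is
\[
 H_{zi}=\sum_{k\ge0}q^k\,\mathrm{Prob}(\tau=k,\ X_k=i\mid X_0=z),\qquad z\in\Rb,\ i\in\partial\R .
\]
Indeed, $Hy=y$ on $\partial\R$, and conditioning on the first step gives $DHy=0$ on $\R$. Walks with at least $k$ steps contribute at most $q^k$ to this sum. In particular, $0\le H_{zi}\le q^{|z-i|}$.

The same formula defines the kernel $H^+$ of a half-space. If $i$ lies on a face of a box, then $H_{zi}\le H^+_{zi}$ for the half-space of that face. The difference is the contribution of the walks that meet another face first.

At depth $t$ in the half-space, the unique bounded solution of $D\psi=0$ with boundary value $1$ equals $e^{-\nu t}$. So $\sum_iH^+_{zi}=e^{-\nu t}$ for $z$ at depth $t$. By invariance under translations along the boundary, this is also the sum of $H^+_{zi}$ over all $z$ at depth $t$, with $i$ fixed. Hence, for a box,
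\begin{equation}\label{column}
 1+\sum_{z\in\R}H_{zi}\le\sum_{t\ge0}e^{-\nu t}=(1-e^{-\nu})^{-1}.
\end{equation}

\section{Dirichlet determinant}\label{app:det}

Let $f(\theta)=\log\bigl(\kappa-2\sum_{j=1}^d\cos\theta_j\bigr)$. On a box, products of sines diagonalize $D_\R$, so
\[
 \log\det D_\R=\sum_{k_1=1}^{\ell_1}\cdots\sum_{k_d=1}^{\ell_d}
 f\Bigl(\frac{\pi k_1}{\ell_1+1},\dots,\frac{\pi k_d}{\ell_d+1}\Bigr).
\]
Let $h$ be the mean of $f$ over $[0,\pi]^d$. Let $h_0$ and $h_\pi$ be its means over the faces $\theta_1=0$ and $\theta_1=\pi$, and put
\[
 \beta=\frac h2-\frac{h_0+h_\pi}4 .
\]
For a smooth function $F$ with mean $\langle F\rangle$ on $[0,\pi]$, the trapezoidal rule gives
\[
 \frac1\ell\sum_{k=1}^{\ell}F\Bigl(\frac{\pi k}{\ell+1}\Bigr)
 =\langle F\rangle+\frac1\ell\Bigl(\langle F\rangle-\frac{F(0)+F(\pi)}2\Bigr)+O(\ell^{-2}).
\]
Apply this in each variable and use $|\partial\R|=2|\R|\sum_j1/\ell_j$. The result is
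\begin{equation}\label{detasym}
 \log\det D_\R=h|\R|+\beta|\partial\R|+O\bigl(|\partial\R|/\min_j\ell_j\bigr).
\end{equation}
For integer $\kappa>2d$ the function $f$ is nonnegative and not constant, so $h>0$.

\begin{thebibliography}{99}

\bibitem{BP} J.~Berstel and M.~Pocchiola, A geometric proof of the enumeration formula for Sturmian words, \emph{Internat. J. Algebra Comput.} \textbf{3} (1993) 349--355.

\bibitem{BHR} C.~de Boor, K.~H\"ollig and S.~Riemenschneider, \emph{Box Splines}, Springer, New York, 1993.

\bibitem{CL} P.~Cvitanovi\'c and H.~Liang, A chaotic lattice field theory in two dimensions, preprint (2025).

\bibitem{DR} J.~Destombes and A.~Romashchenko, Resource-bounded Kolmogorov complexity provides an obstacle to soficness of multidimensional shifts, arXiv:1805.03929.

\bibitem{DS} L.~Dorst and A.~W.~M. Smeulders, Discrete representation of straight lines, \emph{IEEE Trans. Pattern Anal. Mach. Intell.} \textbf{6} (1984) 450--463.

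\bibitem{ES} M.~Einsiedler and K.~Schmidt, Markov partitions and homoclinic points of algebraic $\Z^d$-actions, \emph{Proc. Steklov Inst. Math.} \textbf{216} (1997) 259--279.

\bibitem{GCJSH} B.~Gutkin, P.~Cvitanovi\'c, R.~Jafari, A.~K. Saremi and L.~Han, Linear encoding of the spatiotemporal cat, \emph{Nonlinearity} \textbf{34} (2021) 2800--2836; arXiv:1912.02940.

\bibitem{GO} B.~Gutkin and V.~Osipov, Classical foundations of many-particle quantum chaos, \emph{Nonlinearity} \textbf{29} (2016) 325--356.

\bibitem{HR} X.-Y. Hu and V.~Rosenhaus, Correlation functions in linear chaotic maps, arXiv:2204.13655.

\bibitem{KM} S.~Kass and K.~Madden, A sufficient condition for non-soficness of higher-dimensional subshifts, \emph{Proc. Amer. Math. Soc.} \textbf{141} (2013) 3803--3816.

\bibitem{LS} H.~Li and K.~Schmidt, Intrinsic ergodicity, generators and symbolic representations of algebraic group actions, arXiv:2311.11024.

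\bibitem{LSW} D.~Lind, K.~Schmidt and T.~Ward, Mahler measure and entropy for commuting automorphisms of compact groups, \emph{Invent. Math.} \textbf{101} (1990) 593--629.

\bibitem{PV} I.~Percival and F.~Vivaldi, A linear code for the sawtooth and cat maps, \emph{Physica D} \textbf{27} (1987) 373--386.

\bibitem{Sh} G.~C. Shephard, Combinatorial properties of associated zonotopes, \emph{Canad. J. Math.} \textbf{26} (1974) 302--321.

\end{thebibliography}

\end{document}
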